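\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf Ordinary Complete Intersections in Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
A general complete intersection in projective space is ordinary, by a theorem
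of Illusie. We prove that the same holds in every Grassmannian, for all
multidegrees and in every positive characteristic. It also holds in all flag
varieties of type $A$ and in all minuscule flag varieties. For the remaining
flag varieties of the classical groups it holds in every odd characteristic,
and for those of the exceptional groups it holds when the characteristic is
congruent to $1$ modulo an explicit integer. The proof degenerates a
hyperplane section of a Schubert cell into the boundary of a Bott--Samelson
variety. Integral motives are used to pass between the open strata of these
degenerations and their smooth compactifications.
\end{abstract}

\section{Introduction}

This paper is about the action of Frobenius on the cohomology of complete
intersections in homogeneous spaces. A variety in characteristic $p$ is
ordinary when this action is as nondegenerate as its Hodge numbers permit.
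Ordinarity is an open condition, so the problem for a given irreducible family
is to decide whether it has a single ordinary member. We solve this problem for
complete intersections in Grassmannians and in many other flag varieties.

Here is the setting. Let $k$ be an algebraically closed field of
characteristic $p>0$, let $G$ be a simply connected semisimple group over $k$,
and let $P$ be a reduced parabolic subgroup containing a Borel subgroup $B$.
The Picard group of $G/P$ is freely generated by a set $\Omega_P$ of
fundamental weights. Each nonzero sum $\lambda$ of elements of $\Omega_P$,
with repetitions allowed, defines a globally generated line bundle
$L_\lambda$. A \emph{complete intersection of multidegree}
$(\lambda_1,\ldots,\lambda_c)$ is the zero scheme of a regular section of
$L_{\lambda_1}\oplus\cdots\oplus L_{\lambda_c}$.

\begin{defn}
A smooth projective variety $Y$ over $k$ is \emph{ordinary} if
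\[ H^j\bigl(Y,\,d\Omega^{i}_Y\bigr)\,=\,0 \qquad\text{for all $i$ and $j$.} \]
\end{defn}

This notion is due to Bloch and Kato \cite{BK} and to Illusie and Raynaud
\cite{IR}. When the crystalline cohomology of $Y$ is torsion-free, it says
that the Newton polygon equals the Hodge polygon in every degree
\cite[Proposition 7.3]{BK}. The case $i=0$ of the condition is the
invertibility of the Hasse--Witt matrices, and it concerns only the slope zero.

The question whether general complete intersections in $\PP^n$ are ordinary
goes back to Grothendieck and Mazur \cite{Ma}. Koblitz \cite{Ko} treated the
Hasse--Witt matrix, and Illusie \cite{Il} proved the full statement. His proof,
which follows an idea of Deligne, breaks a hypersurface into two hypersurfaces
of smaller degree. That step works in any flag variety, and it reduces the
problem to linear sections. In $\PP^n$ nothing is then left to prove. Linear
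sections of Grassmannians, however, include K3 surfaces, Calabi--Yau threefolds
and varieties of general type. Moreover, a hyperplane section of a Grassmannian
is never reducible.

As far as we know, the earlier results for such ambient spaces concern the
slope zero. The Frobenius splittings of Mehta and Ramanathan \cite{MR} handle
the Hasse invariant of anticanonical hypersurfaces. Huang, Lian, Yau and Yu
\cite{HLYY} studied Hasse--Witt matrices of hypersurfaces in flag varieties,
also by means of Bott--Samelson varieties. For hypersurfaces in tori, Wan
\cite{Wa} controls all slopes by subdividing the Newton polytope. Congruence
conditions on $p$ appear in his work, and there they cannot be dropped in general.

We control all slopes in $G/P$ whenever $p\equiv 1$ modulo an integer that is
read off from the root system. This integer does not depend on the multidegree.
It is $1$ in type $A$ and for minuscule varieties, and it is at most $2$ for
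all classical groups.

The plan of the paper is the following. In Section 2 we state the main result,
Theorem \ref{thm:main}, and we make its hypothesis explicit in
Corollary \ref{cor:main}. Section 3 extends ordinarity to smooth open varieties,
in such a way that it can be checked on the pieces of a stratification.
In Section 4 we prove a criterion, Proposition \ref{prop:degeneration}, for the
general fiber of a rational function to have this property. Section 5 applies
the criterion to sections of Schubert cells and their Kummer covers, and it
completes the proof of Theorem~\ref{thm:main}.

\section{Complete Intersections and Levels}

The hypothesis of our theorem involves the numbers
$\langle\omega,\beta^\vee\rangle$, where $\omega\in\Omega_P$ and $\beta^\vee$
is a positive coroot. These are coefficients of $\beta^\vee$ in the basis of
simple coroots. The weight $\omega$ is \emph{minuscule} if they are all $0$ or $1$.

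\begin{defn}\label{def:level}
A positive integer $N$ is a \emph{level} of $G/P$ if there are an ordering
$\omega_1,\ldots,\omega_s$ of $\Omega_P$ and positive divisors
$N_1,\ldots,N_s$ of $N$ with the following property. Let $\beta^\vee$ be a
positive coroot and put $m_i=\langle\omega_i,\beta^\vee\rangle$. Whenever
$m_j>0$, we have
\begin{equation}\label{eq:level}
 m_j \mid N_j \qquad\text{and}\qquad
 \frac{N_j}{m_j}\cdot\frac{m_i}{N_i}\,\in\,\Z \quad\text{for all } i\le j .
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
Suppose that $N$ is a level of $G/P$ and that $N$ divides $p-1$. Let $X$ be
$G/P$, or any smooth Schubert variety in $G/P$. For every multidegree
$(\lambda_1,\ldots,\lambda_c)$, the tuples
$(g_1,\ldots,g_c)\in\bigoplus_j H^0(G/P,L_{\lambda_j})$ that cut out a smooth
ordinary subvariety of codimension $c$ in $X$ form a dense open set.
\end{thm}

Varieties are allowed to be disconnected or empty throughout this paper.
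The proof of Theorem \ref{thm:main} appears at the end of Section 5.
We first work out what it says for each type.

\begin{cor}\label{cor:main}
A general complete intersection of any multidegree in $G/P$ is ordinary in
each of the following cases.
\begin{itemize}
\item[(a)] All weights in $\Omega_P$ are minuscule, and $p$ is arbitrary.
This includes all Grassmannians, all partial flag varieties of $SL(n)$, the
spinor varieties, the Cayley plane, the Freudenthal variety, and their products.
\item[(b)] All simple factors of $G$ have type $A$, $B$, $C$ or $D$, and $p$ is odd.
\item[(c)] The variety $G/P$ has Picard number one, $G$ is exceptional, and
$p-1$ is divisible by the corresponding entry of Table \ref{tbl:levels}.
\item[(d)] The pair $(G,P)$ is arbitrary, and $p-1$ is divisible by
$\prod_{\omega\in\Omega_P}\nu(\omega)$. Here $\nu(\omega)$ is the least common
multiple of the positive numbers of the form $\langle\omega,\beta^\vee\rangle$.
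\end{itemize}
\end{cor}

\begin{proof}
For any ordering of $\Omega_P$, the numbers
$N_j=\nu(\omega_1)\cdots\nu(\omega_j)$ satisfy (\ref{eq:level}). This proves
(d), and (a) is a special case. If $h$ is the value of $\omega$ on the highest
coroot, then $\nu(\omega)$ divides $\operatorname{lcm}(1,\ldots,h)$. These
are the numbers in Table \ref{tbl:levels}, so (c) follows.

For (b) we show that $2$ is a level. Each coroot belongs to one simple factor,
so we may assume that $G$ is simple. In Bourbaki's numbering, the positive
coroots with a coefficient larger than $1$ have the coefficient vectors
\[ (0\cdots0\,1\cdots1\,2\cdots2\,1),\qquad
   (0\cdots0\,1\cdots1\,2\cdots2),\qquad
   (0\cdots0\,1\cdots1\,2\cdots2\,1\,1) \]
for $G$ of type $B$, $C$ and $D$ respectively. Thus a coefficient $2$ forces a
coefficient $2$ at every non-minuscule node with a larger number. List the
minuscule weights of $\Omega_P$ first, with $N_i=1$. Then list the others by
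decreasing Bourbaki number, with $N_i=2$. If $m_j=1$, then (\ref{eq:level})
holds because $N_i$ divides $N_j$. If $m_j=2$, then it holds because $N_j=2$
and $N_i$ divides $m_i$ for all $i\le j$.
\end{proof}

\begin{table}
\centering
\begin{tabular}{|c|l|}
\hline
$G_2$ & $2,\ 6$\\
$F_4$ & $2,\ 12,\ 6,\ 2$\\
$E_6$ & $1,\ 2,\ 2,\ 6,\ 2,\ 1$\\
$E_7$ & $2,\ 2,\ 6,\ 12,\ 6,\ 2,\ 1$\\
$E_8$ & $2,\ 6,\ 12,\ 60,\ 60,\ 12,\ 6,\ 2$\\
\hline
\end{tabular}
\caption{Levels of the exceptional flag varieties of Picard number one,
in Bourbaki's order.}
\label{tbl:levels}
\end{table}

\begin{example}
The five families of Calabi--Yau threefolds in \cite{BCKS} that lie in
$\Gr(2,5)$, $\Gr(2,6)$, $\Gr(2,7)$ and $\Gr(3,6)$ are generically ordinary in
every characteristic. So are the hyperplane sections of $\Gr(3,10)$. For linear
sections of the Lagrangian Grassmannian $LG(3,6)$ we obtain all odd primes, and
for those of the adjoint variety of $G_2$ we obtain the primes
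$p\equiv1 \pmod 6$. \qed
\end{example}

We now fix the conventions for the proof. All our varieties $X$ and line
bundles are defined over $k_0=\overline{\F}_p$. Ordinarity is invariant under
field extensions and open in smooth projective families \cite[\S 1]{Il}. It is
therefore enough to treat the geometric generic member. From now on, $k$ has
infinite transcendence degree over $k_0$. A tuple of sections
$g=(g_1,\ldots,g_r)$ is called \emph{generic} if its coordinates, in bases
defined over $k_0$, are algebraically independent over $k_0$. Any two generic
tuples of the same multidegree are conjugate under
$\operatorname{Aut}(k/k_0)$. So it will always suffice to prove our assertions
for one of them.

For $w$ in the Weyl group, let $C_w=BwB/B\simeq\A^{\ell(w)}$ be the Schubert
cell in $G/B$. Every Schubert cell of $G/P$ is the isomorphic image of some
$C_w$, and we regard sections on $G/P$ also as sections on $G/B$. Our line
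bundles need not be ample, so Bertini's theorem requires an argument in
characteristic $p$.

\begin{lem}\label{lem:bertini}
Let $g$ be a generic tuple and let $x\in C_w$. The sections $g_j$ that vanish
at $x$ have linearly independent differentials on $T_xC_w$.
\end{lem}

\begin{proof}
Each $g_j$ comes from a very ample line bundle on some $G/P_j$. Suppose that
there is a linear relation, and let $K$ be its support. Put
$P_K=\bigcap_{j\in K}P_j$. The cell $C_w$ maps smoothly onto a cell $C$ of
$G/P_K$. Hence there are a point $y\in C$ and nonzero scalars $c_j$ such that,
in local trivializations,
\[ g_j(y)=0\quad\text{for } j\in K,\qquad
   \sum_{j\in K}c_j\,dg_j=0\quad\text{on } T_yC . \]
For fixed $y$ and $(c_j)$, these are $|K|+\dim C$ independent linear conditions
on $g$, because $G/P_K$ embeds in $\prod_{j\in K}G/P_j$. The point $y$ and the
vector $(c_j)$, up to scaling, depend on $\dim C+|K|-1$ parameters. So $g$ lies
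in a proper closed subset defined over $k_0$. This is a contradiction.
\end{proof}

\section{Ordinary Motives}

Our induction will run through open pieces of Schubert cells. In this section
we set up a notion of ordinarity for such pieces. We use the following known
facts about smooth projective varieties.

\begin{itemize}
\item[(O1)] Let $\cY$ be a smooth variety, projective and flat over a smooth
curve. Suppose that one fiber is a reduced simple normal crossings divisor,
and that its components and all their intersections are ordinary. Then all but
finitely many fibers are smooth and ordinary \cite[Proposition 1.10]{Il}.
\item[(O2)] A variety $Y$ is ordinary if and only if the operator $F$ is
bijective on all Hodge--Witt groups $H^j(Y,W\Omega^i_Y)$
\cite[Proposition 7.3]{BK}.
\item[(O3)] Chow correspondences act on $\bigoplus_{i,j}H^j(Y,W\Omega^i_Y)$,
compatibly with composition and with $F$ \cite{Gros,CR}.
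\item[(O4)] A product of ordinary varieties is ordinary \cite{Ek}.
\end{itemize}

Let $DM$ be Voevodsky's triangulated category of geometric motives over $k$with coefficients in $\Z_{(p)}$, and let $M(U)$ denote the motive of a smooth
variety $U$. Note that $p$ is not inverted. The functor $M$ is invariant under
vector bundle projections, turns products into tensor products, and has
transfers for finite \'etale maps. We also need the following two properties.
Both hold over any perfect field, without resolution of singularities
\cite{Vo,Vo2,BV,Deg}.

\begin{itemize}
\item[(M1)] A smooth closed subvariety $V\subset U$ of codimension $c$ gives a
distinguished triangle $M(U\setminus V)\to M(U)\to M(V)(c)[2c]$.
\item[(M2)] Chow motives embed fully faithfully in $DM$. For smooth projective
$Y,Y'$, integers $a,b$ and $n>0$, we have
$\Hom\bigl(M(Y)(a)[2a],\,M(Y')(b)[2b+n]\bigr)=0$.
\end{itemize}

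\begin{defn}
Let $\cT$ be the smallest triangulated subcategory of $DM$ that is closed under
direct summands and contains $M(Y)(a)$ for all smooth projective ordinary $Y$
and all $a\in\Z$. A smooth variety $U$ is \emph{motivically ordinary}, or
\emph{m-ordinary}, if $M(U)\in\cT$.
\end{defn}

This property is invariant under automorphisms of $k$. The next lemma shows
that no information is lost by passing to it. The argument comes from
Bondarko's theory of weight structures \cite{Bo}.

\begin{lem}\label{lem:weights}
A smooth projective variety $Y$ is m-ordinary if and only if it is ordinary.
\end{lem}

\begin{proof}
Suppose that $Y$ is m-ordinary. Let $\mathcal A$ be the class of finite direct
sums of motives $M(Y')(a)[2a]$ with $Y'$ smooth, projective and ordinary. Then
$M(Y)$ is a summand of an object $Q$ that is an iterated extension of objects
$A[i]$ with $A\in\mathcal A$. By (M2), a triangle $A[i]\to Q'\to A'[j]$ splits
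when $i\ge j$. So we may reorder the extensions to make the shifts strictly
increasing. This gives triangles
\[ Q_{\le0}\to Q\to Q_{>0}\qquad\text{and}\qquad Q_{<0}\to Q_{\le0}\to A_0, \]
where $A_0\in\mathcal A$, and where $Q_{>0}$ and $Q_{<0}$ are built from
positive and negative shifts of objects of $\mathcal A$. Again by (M2), we have
$\Hom(M(Y),Q_{>0})=0$ and $\Hom(Q_{<0},M(Y))=0$. Hence the inclusion
$M(Y)\to Q$ lifts to $Q_{\le0}$, and the composite $Q_{\le0}\to Q\to M(Y)$
factors through $A_0$. Thus $M(Y)$ is a summand of $A_0$ as a Chow motive.
By (O3), the Hodge--Witt cohomology of $Y$ is an $F$-equivariant summand of that
of a disjoint union of ordinary varieties. So $Y$ is ordinary by (O2).
The converse holds by definition.
\end{proof}

By a \emph{stratification} we mean a finite partition into smooth locally
closed subvarieties that can be ordered so that all initial unions are open.

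\begin{lem}\label{lem:rules}
Let $U$ be a smooth variety.
\begin{itemize}
\item[(a)] Let $V\subset U$ be smooth and closed. If two of $U$, $V$ and
$U\setminus V$ are m-ordinary, then so is the third. In particular, $U$ is
m-ordinary if it has a stratification with m-ordinary pieces.
\item[(b)] Connected components and products of m-ordinary varieties are
m-ordinary, and so are torsors under split tori over them.
\item[(c)] If $U'\to U$ is finite \'etale of constant degree prime to $p$, and
$U'$ is m-ordinary, then so is $U$.
\item[(d)] If $n$ divides $p-1$, then the curve
$\Phi_n=\{(y,z)\in\G_m^2: y^n=z^n-1\}$ is m-ordinary.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from (M1), since $\cT$ is closed under summands and Tate
twists. By (O4), it is also closed under tensor products. A $\G_m$-torsor is
the complement of the zero section in a line bundle, so (b) follows from (a).
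In (c), the transfer exhibits $M(U)$ as a summand of $M(U')$.

The curve $\Phi_n$ is open in the Fermat curve of degree $n$. If $p-1=nq$, then
the Hasse--Witt matrix of the Fermat curve is diagonal. Its entries are the
multinomial coefficients $\binom{p-1}{aq,\,bq,\,cq}$ with $a,b,c>0$ and
$a+b+c=n$. They are prime to $p$, so this curve is ordinary. Now (d) follows from (a).
\end{proof}

\section{Degenerations}

Let $Z$ be a smooth projective variety with a simple normal crossings divisor
$D$, and put $U=Z\setminus D$. A \emph{stratum} of $D$ is the locus of points
lying on a given set of components and on no others. Fix units
$f_1,\ldots,f_r$ on $U$ and positive integers $n_1,\ldots,n_r$ prime to $p$.
We consider the Kummer cover
\begin{equation}\label{eq:kummer}
 \tilde U\,=\,\bigl\{(x,y)\in U\times\G_m^r \,:\, y_j^{n_j}=f_j(x)
 \text{ for all } j\bigr\},
\end{equation}
and we let $\tilde Z$ be the normalization of $Z$ in $\tilde U$. For a stratum
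$S$, we write $\tilde S$ for its reduced preimage in $\tilde Z$.

Near a point of $S$, choose equations $x_1,\ldots,x_d$ for the components of
$D$ through $S$. Then $f_j$ is a unit $u_j$ times a Laurent monomial in the
$x_i$. We call $u_j|_S$ the \emph{leading coefficient} of $f_j$ with respect to
these equations. After adjoining the roots $u_j^{1/n_j}$, which is an \'etale
base change, $\tilde Z$ becomes the pullback of a cover of $\A^d$ along the
smooth map $(x_1,\ldots,x_d)$. That cover is a disjoint union of affine toric
varieties, and its reduced fiber over the origin is finite. This has three
consequences.

First, $\tilde U\subset\tilde Z$ is a toroidal embedding without
self-intersection in the sense of \cite{KKMS}. Its strata are the components of
the varieties $\tilde S$. Second, $\tilde S\to S$ is finite \'etale, and it is
split by the $n_j$th roots of the leading coefficients. Third, suppose that
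$f_j$ has order $a_j$ along a component of $D$. Along each prime divisor over
that component, the order of $y_r$ is then
\begin{equation}\label{eq:order}
 \frac{a_r}{n_r}\,\cdot\,
 \Bigl(\text{the order of }\bigl(a_1/n_1,\ldots,a_r/n_r\bigr)
 \text{ in the group }(\Q/\Z)^r\Bigr).
\end{equation}

\begin{lem}\label{lem:split}
Let $Q\subset S$ be smooth and locally closed, and let $Q'\to Q$ be finite
\'etale of constant degree prime to $p$, with $Q'$ m-ordinary. Suppose that near
each point of $Q$ there are local equations for which the leading coefficient
of each $f_j$ has an $n_j$th root on $Q'$. Then $\tilde S\times_SQ$ is m-ordinary.
\end{lem}

\begin{proof}
The finite \'etale cover $\tilde S\times_SQ'\to Q'$ is trivial on a dense open
set. It is therefore trivial on each component of the normal variety $Q'$.
Now apply Lemma \ref{lem:rules}(b) and (c).
\end{proof}

The following criterion is the main tool of this paper.

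\begin{prop}\label{prop:degeneration}
Put $t=y_r$, and assume the following.
\begin{itemize}
\item[(i)] The order of $t$ along every prime divisor of $\tilde Z$ is at most $1$.
\item[(ii)] The variety $\tilde S$ is m-ordinary for every stratum $S$ that lies
in a component of $D$ along which $f_r$ has positive order.
\end{itemize}
Then the fiber $\{t=\gamma\}\subset\tilde U$ is smooth and m-ordinary for all
but finitely many $\gamma\in k$.
\end{prop}

\begin{proof}
We construct a semistable model of $t$ near $t=0$ by the method of \cite{KKMS}.
It may require a base change of degree divisible by $p$. Hypothesis (i) ensures
that this does no harm.

We begin with charts. Let $E\subset\tilde Z$ be the union of the prime divisors
along which $t$ vanishes. Let $\Sigma\subset E$ be a stratum of the toroidal
embedding, with cone $\sigma$, character lattice $\Xi_\sigma$, and affine toric
variety $X_\sigma$. The divisor of $t$ defines an element $m\in\Xi_\sigma$.
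By (i), it takes the value $1$ on the generator of some ray of $\sigma$, so it is
primitive. Complete $m$ to a basis of $\Xi_\sigma$. Near a point of $\Sigma$,
choose equations for the corresponding Cartier divisors, taking $t$ as the
equation for $m$. This gives a smooth map from a Zariski neighborhood of the
point to $X_\sigma$. It respects the strata, and it pulls back the character $m$
to $t$. Two such charts differ by a map to the subtorus $T_0=\ker(m)$.

The order of $t$ is a function on the cone complex of $\tilde Z$ that is linear
on each cone. Choose a projective unimodular subdivision such that this function
does not change sign on any cone. It defines a smooth projective modification
$Z_1\to\tilde Z$ on which $t$ is a morphism to $\PP^1$. The fiber over $0$ maps
into $E$. By properness, after restricting to a neighborhood of $0\in\A^1$, we
may assume that $Z_1$ is covered by the preimages of our charts.

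Call a ray \emph{vertical} if $t$ has positive order on it, and
\emph{horizontal} if $t$ has order zero on it. Every remaining cone is the
product of its vertical face and its horizontal face, and so is its lattice.
We apply the theorem of Knudsen, Mumford and Waterman
\cite[Chapter II, \S 3 and Chapter III]{KKMS} to the subcomplex of vertical
cones. It provides an integer $e>0$ and a projective subdivision with the
following property. With respect to the sublattices on which the order of $t$
is divisible by $e$, all cones are unimodular, and $t$ has order $e$ on all ray
generators. We extend this subdivision by taking products with the horizontal
faces. Let $\cY$ be obtained from $Z_1$ by the base change $t=s^e$, followed by
normalization and by the modification attached to this subdivision.

Since $m$ is primitive, adjoining $s$ to the torus of $X_\sigma$ gives the torus
with character lattice $\Xi_\sigma+\Z\cdot m/e$, even if $p$ divides $e$.
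Normalization commutes with smooth base change. Hence, over each chart, $\cY$
is open in the pullback of a smooth toric variety on which $s$ is a character
with reduced divisor. We conclude that $\cY$ is smooth and projective over a
neighborhood of $s=0$, that its boundary has simple normal crossings, and that
the fiber $\cY_0$ is reduced.

Consider a stratum $\Sigma'$ of the boundary of $\cY$ that lies in $\cY_0$.
It maps to a stratum $\Sigma\subset E$. In a chart along $\Sigma$, it is the
product of an open subset of $\Sigma$ with a torus orbit. The transition maps
take values in $T_0$, which acts on that orbit by translations. So
$\Sigma'\to\Sigma$ is a torsor under a split torus. By (ii) and
Lemma~\ref{lem:rules}(b), the stratum $\Sigma'$ is m-ordinary.

Now let $H$ be $\cY$ or any intersection of horizontal boundary components.
Its fiber $H_0$ is a reduced simple normal crossings divisor in $H$. The
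components of $H_0$ and their intersections are smooth and projective, and they
are stratified by varieties $\Sigma'$ as above. They are ordinary by
Lemmas \ref{lem:rules}(a) and \ref{lem:weights}. By (O1), the fiber $H_\delta$
is smooth and ordinary for almost all $\delta\in k$. This holds for every $H$.
By Lemma \ref{lem:rules}(a), the complement of the horizontal boundary in
$\cY_\delta$ is m-ordinary. That complement is the fiber
$\{t=\delta^e\}\subset\tilde U$.
\end{proof}

\section{Sections of Schubert Cells}

Fix a level $N$ of $G/P$ that divides $p-1$, together with an ordering of
$\Omega_P$ and numbers $N_i$ as in Definition \ref{def:level}. Until the proof
of Theorem \ref{thm:main}, we consider generic tuples $g=(g_1,\ldots,g_r)$
whose weights $\lambda_j$ lie in $\Omega_P$. We list the $g_j$ so that their
weights are weakly increasing in the fixed ordering, and we put $n_j=N_i$ when
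$\lambda_j=\omega_i$.

The line bundle $L_{\lambda_j}$ has an extremal weight section $p_{w,j}$ that
is defined over $k_0$ and has no zeros on $C_w$. For a Grassmannian, this is a
Pl\"ucker coordinate. We write $g_{w,j}$ for the polynomial $g_j/p_{w,j}$ on
$C_w$. For a subset $J\subset\{1,\ldots,r\}$, we define
\[ V_w(g;J)\,=\,\bigl\{(x,z)\in C_w\times\G_m^{\,r-|J|}\,:\
 g_{w,j}(x)=0\text{ for } j\in J,\ \
 g_{w,j}(x)=z_j^{n_j}\text{ for } j\notin J\bigr\}. \]
This variety is smooth by Lemma \ref{lem:bertini}. We are interested in the case
$J=\{1,\ldots,r\}$, but the other cases are needed for the induction.

\begin{thm}\label{thm:cells}
The varieties $V_w(g;J)$ are m-ordinary for all $w$, $g$ and $J$.
\end{thm}

There is a simple relation among these varieties. Let $j\notin J$, and let
$g'$ be the tuple $g$ with $g_j$ omitted. Then $V_w(g;J\cup\{j\})$ is a smooth
closed subvariety of $V_w(g';J)$, and
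\begin{equation}\label{eq:deletion}
 V_w(g';J)\setminus V_w(g;J\cup\{j\})\,\,=\,\,V_w(g;J)/\mu_{n_j}.
\end{equation}
If $V_w(g;J)$ and $V_w(g';J)$ are m-ordinary, then so is $V_w(g;J\cup\{j\})$,
by Lemma \ref{lem:rules}(a) and (c).

To prove Theorem \ref{thm:cells}, we compactify $C_w$ by a Bott--Samelson
variety $Z_w$; see \cite[\S 2.2]{BrK}. Choose a reduced expression
$w=s_1\cdots s_\ell$, with corresponding simple roots
$\alpha_1,\ldots,\alpha_\ell$. The points of $Z_w$ are the sequences
$(x_0,\ldots,x_\ell)$ in $G/B$ such that $x_0$ is the base point, and $x_{i-1}$
and $x_i$ are equal or in relative position $s_i$. This is a smooth projective
variety, and the divisors $D_i=\{x_{i-1}=x_i\}$ have simple normal crossings.
The map $\pi\colon Z_w\to G/B$ given by $x_\ell$ identifies their complement with
$C_w$. It sends each $D_i$ into the union of the cells $C_v$ with
$\ell(v)<\ell(w)$. We have
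\begin{equation}\label{eq:chevalley}
 \operatorname{div}(\pi^*p_{w,j})\,=\,\sum_{i=1}^\ell m_{ij}D_i,\qquad
 m_{ij}=\langle\lambda_j,\beta_i^\vee\rangle,
\end{equation}
where $\beta_i$ is the positive root $s_\ell\cdots s_{i+1}(\alpha_i)$. Indeed,
the torus-invariant curve in $G/B$ that joins $w$ to $ws_{\beta_i}$ has degree
$m_{ij}$. It lifts to a curve in $Z_w$ that meets $D_i$ transversely in one
point and misses the other boundary divisors.

\begin{example}
For the top cell of a Grassmannian, all multiplicities in (\ref{eq:chevalley})
are $1$. For the quadric threefold, regarded as the Lagrangian Grassmannian
$LG(2,4)$, they are $1,2,1$. A component of multiplicity $2$ is replaced by a
double cover in the semistable model. This is why Kummer covers appear in
Theorem \ref{thm:cells}. \qed
\end{example}

Let $D_I^\circ$ be the stratum of points that lie on $D_i$ exactly for $i\in I$.
The map from $D_I^\circ$ to $G/B$ can have fibers of varying dimension.
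We describe it by the decomposition of Deodhar \cite{Deo}.

\begin{lem}\label{lem:deodhar}
Each $D_I^\circ$ has a stratification by pieces
$\Pi\simeq C_v\times\A^a\times\G_m^b$ on which $\pi$ is the projection to $C_v$.
\end{lem}

\begin{proof}
We stratify by the cells $C_{v_0},\ldots,C_{v_\ell}$ that contain
$x_0,\ldots,x_\ell$. Let $\Pi_i$ be the variety of sequences $(x_0,\ldots,x_i)$
with the prescribed cells and relative positions. Suppose by induction that
$\Pi_{i-1}\simeq C_{v_{i-1}}\times R$ over $C_{v_{i-1}}$, where $R$ is a product
of copies of $\A^1$ and $\G_m$. If $i\in I$, then $\Pi_i=\Pi_{i-1}$. Otherwise
$\Pi_i\simeq R'\times R$, where $R'\subset C_{v_{i-1}}\times C_{v_i}$ is the
variety of pairs in relative position $s_i$. The projection $R'\to C_{v_i}$ is
$B$-equivariant, and $C_{v_i}$ is a torsor under a unipotent subgroup of $B$.
So this projection is a trivial bundle. A line of type $s_i$ meets exactly two
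cells, in a point and in an affine line. Hence the fiber is a point, $\A^1$ or
$\G_m$, unless it is empty.
\end{proof}

Let $\Gamma_j\subset Z_w$ be the zero scheme of $\pi^*g_j$.
Lemmas \ref{lem:bertini} and \ref{lem:deodhar} show that
\[ D\,=\,D_1+\cdots+D_\ell+\Gamma_1+\cdots+\Gamma_r \]
is a simple normal crossings divisor. We denote by $S_{I,J}$ the stratum of
points of $D_I^\circ$ that lie on $\Gamma_j$ exactly for $j\in J$. The functions
$g_{w,j}$ are units on $Z_w\setminus D$. The next lemma expresses their leading
coefficients in terms of smaller cells.

\begin{lem}\label{lem:boundary}
Let $\Pi\simeq C_v\times\A^a\times\G_m^b$ be a piece of $D_I^\circ$, and let
$Q=\Pi\cap S_{I,J}$. Consider the finite \'etale cover
\[ Q'\,=\,V_v(g;J)\times\A^a\times\G_m^b\,\longrightarrow\,Q \]
that forgets the $z_j$ and raises the last $b$ coordinates to the $N$th power.
Near each point of $Q$ there are local equations for which the leading
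coefficient of each $g_{w,j}$ has an $n_j$th root on $Q'$.
\end{lem}

\begin{proof}
The Picard group of $\Pi$ is trivial. Fix trivializations of the line bundles
$\cO(D_i)|_\Pi$, and extend them to a neighborhood in $Z_w$ of the given point.
By (\ref{eq:chevalley}), they induce trivializations of the
$\pi^*L_{\lambda_j}$. Let $\xi_i$ be the function that represents the canonical
section of $\cO(D_i)$, and let $\eta_j$ represent $\pi^*g_j$. Then
\[ g_{w,j}\,=\,\eta_j\prod_{i=1}^\ell\xi_i^{-m_{ij}} . \]
As local equations we take the $\xi_i$ with $i\in I$ and the $\eta_j$ with
$j\in J$. For $i\notin I$, the restriction of $\xi_i$ to $\Pi$ comes from a
global unit on $\Pi$. The restriction of $\eta_j$ is a global unit on $\Pi$
times $g_{v,j}$, because $p_{v,j}$ is another trivialization of the same line
bundle. So the leading coefficient of $g_{w,j}$ is a unit of $\Pi$ if $j\in J$,
and it is such a unit times $g_{v,j}$ if $j\notin J$. Every unit of $\Pi$ is a
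constant times a monomial in the coordinates of $\G_m^b$. It has an $N$th root
on $Q'$, and $n_j$ divides $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
We use induction on $\ell(w)$, the case $\ell(w)=0$ being trivial. If
$I\ne\emptyset$, then the cells $C_v$ in Lemma \ref{lem:boundary} are smaller
than $C_w$. So the covers $Q'$ in that lemma are m-ordinary.

We write $n=n_r$. Suppose that $m_{ir}>0$. The weight of $g_r$ comes last in
our ordering, so (\ref{eq:level}) applies to the coroot $\beta_i^\vee$. It shows
that, for any choice of signs,
\begin{equation}\label{eq:simple}
 \bigl(\pm m_{i1}/n_1,\ldots,\pm m_{ir}/n_r\bigr)\ \text{ has order }\
 n/m_{ir}\ \text{ in }(\Q/\Z)^r .
\end{equation}

\smallskip
\emph{Step 1: $V_w(g;J)$ is m-ordinary whenever $r\in J$.}
We apply Proposition \ref{prop:degeneration} to $(Z_w,D)$ with
\[ f_j=g_{w,j}\quad\text{for } j<r,\qquad f_r=1/g_{w,r}. \]
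The function $f_r$ vanishes only along the divisors $D_i$ with $m_{ir}>0$.
Hypothesis (i) follows from (\ref{eq:order}) and (\ref{eq:simple}). Hypothesis
(ii) concerns only strata $S_{I,J}$ with $I\neq\emptyset$. For these,
$\tilde S_{I,J}$ has a stratification with m-ordinary pieces, by
Lemmas \ref{lem:boundary} and \ref{lem:split}. So (ii) holds as well.

Choose $\gamma\in k_0^*$ for which the fiber $\{t=\gamma\}$ is m-ordinary.
This fiber is defined by $g_{w,r}=\gamma^{-n}$. It equals $V_w(h;\{r\})$ for
the tuple
\[ h\,=\,(g_1,\ldots,g_{r-1},\,g_r-\gamma^{-n}p_{w,r}). \]
The tuple $h$ is generic, so the claim holds for $J=\{r\}$ and all generic
tuples. The case of larger $J$ follows by induction on $|J|$, using
(\ref{eq:deletion}) for indices $j<r$.

\smallskip
\emph{Step 2: $V_w(g;J)$ is m-ordinary for all $J$.}
We now use a second induction, on $r$. For $r=0$ the variety is an affine space.
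By (\ref{eq:deletion}), it suffices to treat $J=\emptyset$. Let $z$ be a
coordinate on $\PP^1$ and put $\Theta=\{0,\infty\}\cup\mu_n$. We apply
Proposition \ref{prop:degeneration} to $Z_w\times\PP^1$, with the divisor
$D\times\PP^1+Z_w\times\Theta$ and the functions
\[ f_j=g_{w,j}\quad\text{for } j<r,\qquad f_r=(z^n-1)/g_{w,r}. \]
Now $f_r$ vanishes along the divisors $D_i\times\PP^1$ with $m_{ir}>0$, and along
$Z_w\times\{\zeta\}$ for $\zeta\in\mu_n$. For the former, (i) follows from
(\ref{eq:order}) and (\ref{eq:simple}) as before. Along the latter, the vector
of orders is $(0,\ldots,0,1)$, and (\ref{eq:order}) again equals $1$.

There are two kinds of strata to consider for (ii). Those of the first kind are
products of some $S_{I,J}$, where $I\neq\emptyset$, with a point of $\Theta$ or
with $\PP^1\setminus\Theta$. We cut them into pieces as in Lemma
\ref{lem:boundary}. Over a point of $\Theta$, we use a local coordinate on
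$\PP^1$ as the additional equation. The factor $z^n-1$ then contributes a
constant to the leading coefficient, and Lemma \ref{lem:split} applies with the
cover $Q'$. Over $\PP^1\setminus\Theta$, it applies with the cover
$Q'\times\Phi_n$, which is m-ordinary by Lemma \ref{lem:rules}(b) and (d).

The strata of the second kind are the $S_{\emptyset,J}\times\{\zeta\}$ with
$\zeta\in\mu_n$. As local equations we take the $g_{w,j}$ with $j\in J$,
together with $z^n-1$ if $r\in J$, and together with $f_r$ if $r\notin J$. The
leading coefficient of $f_j$ is then $g_{w,j}$ when $j<r$ and $j\notin J$, and
it is $1$ otherwise. So the required roots exist on the cover
\[ V_w(g;J)\quad\text{if } r\in J,\qquad\quad
   V_w(g';J)\setminus V_w(g;J\cup\{r\})\quad\text{if } r\notin J, \]
where $g'=(g_1,\ldots,g_{r-1})$. These covers are m-ordinary by Step 1, the
induction on $r$, and Lemma \ref{lem:rules}(a). By Lemma \ref{lem:split},
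this proves (ii).

Choose $\gamma\in k_0^*$ for which $\{t=\gamma\}$ is m-ordinary. This fiber is
given by $z^n=1+\gamma^ng_{w,r}$. It is the open subset $\{g_{w,r}\ne0\}$ of
$V_w(h;\emptyset)$, where
\[ h\,=\,(g_1,\ldots,g_{r-1},\,p_{w,r}+\gamma^ng_r). \]
Its complement consists of $n$ copies of $V_w(g;\{r\})$, which is m-ordinary by
Step 1. Hence $V_w(h;\emptyset)$ is m-ordinary. Since $h$ is generic, both
inductions are complete.
\end{proof}

It remains to pass from fundamental weights to arbitrary multidegrees. For this
we use the degeneration of \cite{Il}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g=(g_1,\ldots,g_c)$ be a generic tuple of multidegree
$(\lambda_1,\ldots,\lambda_c)$, and let $Y$ be its zero scheme in $X$. By
Lemma \ref{lem:bertini}, it is smooth of codimension $c$. By
Lemma \ref{lem:weights}, it is enough to show that $Y$ is m-ordinary. We use
induction on $\dim X-c$, starting from the negative values, for which $Y$ is
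empty. For fixed $c$, we use induction on the number of fundamental weights
in $\lambda_1+\cdots+\lambda_c$, counted with multiplicity.

Suppose that all $\lambda_j$ are fundamental. The Schubert cells of $X$ then
stratify $Y$ into pieces $V_w(g;\{1,\ldots,c\})$, and these are m-ordinary by
Theorem \ref{thm:cells}.

Otherwise we may assume that $\lambda_c=\lambda'+\lambda''$, where $\lambda'$ and
$\lambda''$ are nonzero sums of elements of $\Omega_P$. Choose sections $a$ and
$b$ of $L_{\lambda'}$ and $L_{\lambda''}$ such that $(g_1,\ldots,g_c,a,b)$ is
generic. Let $Z\subset X$ be the zero scheme of $g_1,\ldots,g_{c-1}$. By Lemma
\ref{lem:bertini}, it is smooth, and the divisor $D=\{abg_c=0\}$ on $Z$ has
simple normal crossings. The subvarieties of $Z$ defined by
\[ a=0,\quad b=0,\quad a=b=0,\quad a=g_c=0,\quad b=g_c=0,\quad a=b=g_c=0 \]
are m-ordinary by induction. By Lemma \ref{lem:rules}(a), so are all strata of
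$D$ that lie in $\{ab=0\}$. We apply Proposition \ref{prop:degeneration} with
$r=n_1=1$ and $t=ab/g_c$. For a suitable $\gamma\in k_0^*$, let $Y_\gamma$ be the
zero scheme of $ab-\gamma g_c$ in $Z$. Then $Y_\gamma\setminus D$ is m-ordinary.
The intersection $Y_\gamma\cap D=\{ab=g_c=0\}$ is a union of m-ordinary strata.
The tuple $(g_1,\ldots,g_{c-1},ab-\gamma g_c)$ is generic, so $Y_\gamma$ is
smooth and conjugate to $Y$. It is m-ordinary by Lemma \ref{lem:rules}(a), and
hence so is $Y$.
\end{proof}

\begin{remark}
The level entered the proof in two ways. The Kummer covers had to be tame, and
the Fermat curves of degree dividing $N$ had to be ordinary. We do not know
whether either restriction is necessary. The cases that remain open are $p=2$
for classical groups when $\Omega_P$ contains a non-minuscule weight, and the
primes outside our residue classes for the exceptional groups.
\end{remark}

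\end{document}
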